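\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newcommand{\R}{\mathbb R}
\newcommand{\Bu}{\bm u}
\newcommand{\Bv}{\bm v}
\newcommand{\Bn}{\bm n}
\newcommand{\Br}{\bm r}
\newcommand{\BA}{\bm A}
\newcommand{\BB}{\bm B}
\newcommand{\BG}{\bm G}
\newcommand{\BH}{\bm H}
\newcommand{\BU}{\bm U}

\title{A short proof of the Korn interpolation and second inequalities in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harutyunyan's sharp Korn interpolation and second inequalities for shells of variable thickness and arbitrary $H^1$ displacements. The only result we quote is Korn's classical inequality on a fixed planar domain. A rescaling of the unit square gives the required estimate for thin rectangles, slicing carries it to plates, and one change of variables carries it to thin domains. No harmonic functions or principal coordinates are needed, and the same proof works in $L^p$ for $1<p<\infty$.
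\end{abstract}

\section{Introduction}
\label{sec:1}

Let $S\subset\R^3$ be a compact surface with unit normal $\Bn$, and let $h>0$ be small. Suppose the Lipschitz functions $g_1^h,g_2^h$ on $S$ satisfy
\begin{equation}
\label{thick}
h\le g_1^h,g_2^h\le c_1h,\qquad |\nabla g_1^h|+|\nabla g_2^h|\le c_2h .
\end{equation}
The associated \emph{thin domain} $\Omega$ is the interior of $\{x+t\Bn(x): x\in S,\ -g_1^h(x)<t<g_2^h(x)\}$. Korn's inequalities bound the gradient of a displacement $\Bu$ in terms of its strain $e(\Bu)=\frac12(\nabla\Bu+\nabla\Bu^T)$, and the growth of their constants as $h\to0$ measures the flexibility of $\Omega$. Harutyunyan \cite{H18} proved that every $\Bu\in H^1(\Omega,\R^3)$ satisfies, in $L^2(\Omega)$ norms,
\begin{equation}
\label{intro}
\|\nabla\Bu\|^2\le C\left(\frac{\|\Bu\cdot\Bn\|\,\|e(\Bu)\|}{h}+\|\Bu\|^2+\|e(\Bu)\|^2\right),
\end{equation}
and that the best constant in Korn's second inequality is of order $1/h$. Estimates of the form (\ref{intro}) originate in the work of Grabovsky and Harutyunyan on cylindrical shells \cite{GH14}. Under boundary conditions, they were used in \cite{GH18,H17} to determine how the rigidity of a shell depends on its Gaussian curvature.

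The earlier proofs of (\ref{intro}) known to us go through harmonic functions. In \cite{H18}, a Korn inequality for thin strips is obtained by chaining local estimates as in \cite{KV}. Together with interior, boundary and weighted estimates, it yields an interpolation inequality for harmonic functions. This is applied to the harmonic part of $\Bu\cdot\Bn$ on cross sections along the lines of curvature, and a second localization handles the variable thickness. The $L^p$ version \cite{HLp} follows the same plan. Yao \cite{Yao} avoids principal coordinates by using harmonic functions on $S\times(-h,h)$, for constant thickness and with $\Bu\cdot\Bn=0$ on the lateral boundary. A shorter argument, for a nonlinear analogue, is given in \cite{H19}. It takes the geometric rigidity estimate for thin shells as an input, and its linearization is weaker than (\ref{intro}), having $\|\Bu\|$ in place of $\|\Bu\cdot\Bn\|$.

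Here we deduce (\ref{intro}) directly from Korn's inequality in the plane, using two observations. First, when that inequality is transported from the unit square to a thin rectangle, only the longitudinal strain acquires a large coefficient. Second, we may subtract from the longitudinal displacement its average over the thickness, because this does not change the shear strain. The large coefficient then multiplies only the oscillation of the strain across the thickness. Curvature and variable thickness contribute only $O(h\|\nabla\Bu\|)$ to this oscillation, which can be absorbed.

Several ingredients are borrowed. The rescaling is the classical one of plate theory \cite{CD}, and covariant components are standard in shell theory \cite{Cia}. Cutting at an intermediate length and optimizing that length is the strategy of \cite{H19}, the closest earlier argument. Estimating the gradient block by block on planar sections comes from \cite{GH14,H18}, and a gain of a factor $h$ on the curvature terms appears, in another form, in \cite[Lemma~5.1]{H18}. Our contribution is the way these are combined, which removes the harmonic estimates, the chaining and the separate treatment of variable thickness.

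\section{Definitions and notation}
\label{sec:2}

A comma in a subscript denotes partial differentiation. We assume that $S$ is of class $C^2$ and is covered by finitely many patches $\Br(\overline D)$, where
\begin{equation}
\label{D}
\begin{gathered}
D=\{(\theta,z): 0<\theta<\omega,\ z^1(\theta)<z<z^2(\theta)\},\\
0<l\le z^2-z^1\le L,\qquad \operatorname{Lip}(z^1),\operatorname{Lip}(z^2)\le Z,
\end{gathered}
\end{equation}
and the parametrization $\Br\in C^2(\overline D,\R^3)$ satisfies
\begin{equation}
\label{chart}
|\nabla\Br|+|\nabla^2\Br|\le M,\qquad |\Br_{,\theta}\times\Br_{,z}|\ge 1/M .
\end{equation}
We may take $Z\ge1$. As in \cite{H18}, it is understood that $(\theta,z,t)\mapsto\Br+t\Bn$ gives coordinates on the part of $\Omega$ over the patch, so that $\Bn$ is defined there.

This includes the setting of \cite{H18}. There the patches are as in (\ref{D}), $S$ is of class $C^3$, and $(\theta,z)$ are principal coordinates. The coefficients $A_\theta=|\Br_{,\theta}|$ and $A_z=|\Br_{,z}|$ are at least $a>0$ and are bounded by $A$ in $W^{2,\infty}$, and the principal curvatures $\kappa_\theta,\kappa_z$ are bounded by $k$ in $W^{1,\infty}$. Then $|\Br_{,\theta}\times\Br_{,z}|\ge a^2$, and the Gauss formulas
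\[
\Br_{,\theta\theta}=\frac{A_{\theta,\theta}}{A_\theta}\Br_{,\theta}-\frac{A_\theta A_{\theta,z}}{A_z^2}\Br_{,z}-\kappa_\theta A_\theta^2\Bn,\qquad
\Br_{,\theta z}=\frac{A_{\theta,z}}{A_\theta}\Br_{,\theta}+\frac{A_{z,\theta}}{A_z}\Br_{,z},
\]
with the symmetric one for $\Br_{,zz}$, give (\ref{chart}) with $M=M(a,A,k)$.

The symbol $\|f\|$ stands for the $L^2$ norm of $f$ over the set on which it is defined. On the plate $P=D\times(0,h)$ we use the coordinates $(\theta,z,s)$, numbered $1,2,3$, and we write
\[
\overline f(\theta,z)=\frac1h\int_0^hf(\theta,z,s)\,ds
\]
for the thickness average, regarded as a function on $P$. Since averaging is an orthogonal projection, and by Poincar\'e's inequality on $(0,h)$,
\begin{equation}
\label{avg}
\|f-\overline f\|\le\|f\|,\qquad \|f-\overline f\|\le h\|f_{,s}\| .
\end{equation}

\section{Main results}
\label{sec:3}

The positive constants $h_0,c,C$ below depend only on $c_1,c_2$, the parameters $\omega,l,L,Z,M$ of the patches, and the number of patches. The following statements contain Theorems~3.1 and~3.2 of \cite{H18}.

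\begin{theorem}[Korn's interpolation inequality]
\label{th:1}
Under the assumptions (\ref{thick}), (\ref{D}) and (\ref{chart}), there are $h_0,C>0$ such that, whenever $0<h<h_0$ and $\Bu\in H^1(\Omega,\R^3)$,
\begin{equation}
\label{main1}
\|\nabla\Bu\|^2\le C\left(\frac{\|\Bu\cdot\Bn\|\,\|e(\Bu)\|}{h}+\|\Bu\|^2+\|e(\Bu)\|^2\right).
\end{equation}
The estimate is sharp for every such family of domains: there are nonzero displacements for which the two sides are of the same order as $h\to0$, and $1/h$ cannot be replaced by any factor that is $o(1/h)$.
\end{theorem}

\begin{theorem}[Korn's second inequality]
\label{th:2}
Under the same assumptions, there are $h_0,C>0$ such that, whenever $0<h<h_0$ and $\Bu\in H^1(\Omega,\R^3)$,
\begin{equation}
\label{main2}
\|\nabla\Bu\|^2\le\frac Ch\left(\|\Bu\|^2+\|e(\Bu)\|^2\right).
\end{equation}
This estimate is sharp in the same sense.
\end{theorem}

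\section{The key lemma}
\label{sec:4}

We use Korn's classical inequality in the plane \cite{KO}: \textit{If $E\subset\R^2$ is a bounded connected Lipschitz domain, then for every $\BU\in H^1(E,\R^2)$ there is a constant skew-symmetric matrix $\BA$ with $\|\nabla\BU-\BA\|\le K\|e(\BU)\|$.} The constant $K$ depends only on the diameter of $E$ and on the radius and Lipschitz constant of its boundary charts \cite[Theorem~5.10]{CZ}.

The matrix $\BA$ is determined by its entry $A_{12}$. For a fixed $\eta\in C_c^\infty(E)$ with $\int_E\eta=1$, integration by parts gives
\[
A_{12}=\int_E\eta\,(A_{12}-U_{1,2})-\int_E\eta_{,2}\,U_1 .
\]
By the Cauchy--Schwarz and triangle inequalities, therefore,
\begin{equation}
\label{korn}
\|\nabla\BU\|^2\le C_E\left(\|U_1\|^2+\|e(\BU)\|^2\right).
\end{equation}
We apply (\ref{korn}) only on the unit square and on $D$, neither of which depends on $h$. The constant $C_D$ is controlled by $\omega,l,L,Z$.\footnote{These parameters bound the diameter of $D$ from above and its inradius from below. They also control the boundary charts: near a corner, $D$ agrees up to reflections with $\{\theta>0,\ z>z^1(\theta)\}$. This set is stable under addition of the cone $\{\theta\ge0,\ z\ge Z\theta\}$, so it is a Lipschitz epigraph in the direction of the axis of that cone.}

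The key lemma is a form of the first-and-a-half Korn inequality of \cite{GH14} on a rectangle, with a free length $\lambda$ and no boundary conditions.

\begin{lemma}
\label{lem:rect}
Let $0<h\le\lambda\le b$ and $R=\{(x,y):0<x<h,\ 0<y<b\}$. There is an absolute constant $C$ such that, for all $\varphi,\psi\in H^1(R)$,
\begin{equation}
\label{rect}
\|\varphi_{,y}\|^2\le C\left(\frac{1}{\lambda^2}\|\varphi\|^2+\frac{\lambda^2}{h^2}\|\psi_{,y}\|^2+\|\varphi_{,x}\|^2+\|\varphi_{,y}+\psi_{,x}\|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Cut $R$ into $\lfloor b/\lambda\rfloor$ translates of $(0,h)\times(0,\mu)$, so that $\lambda\le\mu\le2\lambda$. Both sides of (\ref{rect}) are additive, so it suffices to treat $(0,h)\times(0,\mu)$. On the unit square put
\[
\BU(X,Y)=\left(\frac{\varphi(hX,\mu Y)}{\mu},\ \frac{\psi(hX,\mu Y)}{h}\right),\qquad\text{so that}\qquad
\nabla\BU=\begin{bmatrix}\frac h\mu\varphi_{,x}&\varphi_{,y}\\[1ex] \psi_{,x}&\frac\mu h\psi_{,y}\end{bmatrix}.
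\]
Since $h\le\lambda\le\mu\le2\lambda$, the inequality (\ref{korn}) for $\BU$ gives (\ref{rect}).
\end{proof}

\section{Proof of the main results}
\label{sec:5}

We begin with the plate $P=D\times(0,h)$. Set $\delta=\min\{\omega/3,\ l/(5Z)\}$.

\begin{lemma}
\label{lem:plate}
If $0<h\le\lambda\le\delta$, then every $\Bv\in H^1(P,\R^3)$ satisfies
\begin{equation}
\label{plate}
\|\nabla\Bv\|\le C\left(\frac1\lambda\|v_3\|+\frac\lambda h\big\|e(\Bv)-\overline{e(\Bv)}\big\|+\|e(\Bv)\|+\|\Bv\|\right).
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume $\Bv\in C^1(\overline P,\R^3)$. Write $e=e(\Bv)$, and let $Q$ denote the sum in parentheses in (\ref{plate}).

\medskip\noindent
\textbf{The block 12.} Apply (\ref{korn}) on $D$ to $(v_1,v_2)$ for each fixed $s$, and integrate in $s$. This gives $\|v_{\alpha,\beta}\|\le CQ$ for $\alpha,\beta\in\{1,2\}$.

\medskip\noindent
\textbf{The blocks 13 and 23.} Since $v_{3,3}=e_{33}$ and $v_{\alpha,3}=2e_{\alpha3}-v_{3,\alpha}$, it remains to bound $v_{3,1}$ and $v_{3,2}$. Let $\xi$ be a unit vector in $\R^2=\R^2\times\{0\}$. Let $D_\xi$ be the union of all closed segments of length $\delta$ that are parallel to $\xi$ and lie in $D$. This set is open, and each line parallel to $\xi$ meets it in disjoint segments $\{q+y\xi:0<y<b\}$ with $b\ge\delta$. Over each such segment we apply Lemma~\ref{lem:rect} to
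\[
\varphi(x,y)=v_3(q+y\xi,x),\qquad \psi(x,y)=\xi\cdot(\Bv-\overline{\Bv})(q+y\xi,x).
\]
The average $\overline{\Bv}$ is independent of $s$, and averaging commutes with differentiation along $\xi$. Hence
\[
\varphi_{,y}=\xi\cdot\nabla v_3,\qquad \psi_{,y}=\xi\cdot(e-\overline e)\xi,\qquad \varphi_{,x}=e_{33},\qquad \varphi_{,y}+\psi_{,x}=2(\xi_1e_{13}+\xi_2e_{23}).
\]
Summing (\ref{rect}) over the segments on each line and integrating over the lines, we get
\begin{equation}
\label{dir}
\|\xi\cdot\nabla v_3\|_{L^2(D_\xi\times(0,h))}\le CQ .
\end{equation}

We use the three directions $\xi^0=(0,1)$ and $\xi^\pm=(1,\pm Z)/\sqrt{1+Z^2}$, for which
\[
D=D_{\xi^0}=D_{\xi^+}\cup D_{\xi^-}.
\]
Indeed, let $(\theta,z)\in D$. After reflecting the axes if necessary, $\theta\le\omega/2$ and $z\le z^2(\theta)-l/2$. For $0\le\tau\le\delta$, the point $(\theta,z+\tau)$ is then in $D$. So is $(\theta+\tau,z+Z\tau)$, because $\theta+\tau<\omega$ and
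\[
z^1(\theta+\tau)\le z^1(\theta)+Z\tau<z+Z\tau<z^2(\theta)-Z\tau\le z^2(\theta+\tau).
\]
Thus (\ref{dir}) bounds $v_{3,2}$ on $P$, and $v_{3,1}\pm Zv_{3,2}$ on two sets that cover $P$. It follows that $\|v_{3,1}\|+\|v_{3,2}\|\le CQ$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:1} and~\ref{th:2}]
It suffices to prove (\ref{main1}) over one patch and add the results. In Steps 1 and 2 we therefore assume $S=\Br(\overline D)$.

\medskip\noindent
\textbf{Step 1. Flattening.} Regard $\Bn,g_1^h,g_2^h$ as functions on $D$, and put $m=(g_1^h+g_2^h)/h$. By (\ref{thick}), $2\le m\le2c_1$ and $|\nabla m|\le C$. The map
\[
\Phi(\theta,z,s)=\Br+t\Bn,\qquad t=sm-g_1^h,
\]
is a bijection of $P$ onto $\Omega$. We have $\Phi_{,s}=m\Bn$ and $\Phi_{,\alpha}=\Br_{,\alpha}+t\Bn_{,\alpha}+t_{,\alpha}\Bn$, with $|t|+|t_{,\alpha}|\le Ch$ for $\alpha=1,2$. Let $\BB$ be the matrix with columns $\BB_1=\Br_{,\theta}$, $\BB_2=\Br_{,z}$ and $\BB_3=m\Bn$. It is independent of $s$, and by (\ref{chart}),
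\begin{equation}
\label{frame}
|\BB|+|\BB^{-1}|+|\nabla\BB|\le C,\qquad |\nabla\Phi-\BB|\le Ch .
\end{equation}
For small $h$, the map $\Phi$ is the bi-Lipschitz substitution $(\theta,z,s)\mapsto(\theta,z,t)$ followed by a $C^1$ diffeomorphism, and $c\le|\det\nabla\Phi|\le C$. So the chain rule applies, and composition with $\Phi$ changes $L^2$ norms by bounded factors only. We keep the symbols $\Bu$, $\nabla\Bu$, $e(\Bu)$ for the compositions of these Cartesian fields with $\Phi$.

Define $\Bv=\BB^T\Bu\in H^1(P,\R^3)$. Then $v_3=m\,\Bu\cdot\Bn$ and $c|\Bu|\le|\Bv|\le C|\Bu|$. Differentiating $v_i=\BB_i\cdot\Bu$ gives
\begin{equation}
\label{ident}
\nabla\Bv=\BB^T(\nabla\Bu)\BB+\BG+\BH,\qquad e(\Bv)=\BB^Te(\Bu)\BB+\operatorname{sym}(\BG+\BH),
\end{equation}
where $G_{ij}=\BB_{i,j}\cdot\Bu$ and $\BH=\BB^T(\nabla\Bu)(\nabla\Phi-\BB)$. By (\ref{frame}), and because the coefficients $\BB_{i,j}$ are independent of $s$,
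\begin{equation}
\label{errors}
|\BG|\le C|\Bu|,\qquad |\BG_{,s}|\le C|\nabla\Bu|,\qquad |\BH|\le Ch|\nabla\Bu| .
\end{equation}
In particular, $\|\BG-\overline{\BG}\|\le Ch\|\nabla\Bu\|$ by (\ref{avg}). For small $h$, we obtain from (\ref{ident}), (\ref{errors}) and (\ref{avg}) that
\begin{equation}
\label{compare}
\begin{aligned}
\|\nabla\Bu\|&\le C\left(\|\nabla\Bv\|+\|\Bu\|\right),\\
\|e(\Bv)\|&\le C\left(\|e(\Bu)\|+\|\Bu\|+h\|\nabla\Bu\|\right),\\
\big\|e(\Bv)-\overline{e(\Bv)}\big\|&\le C\left(\|e(\Bu)\|+h\|\nabla\Bu\|\right).
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Step 2. The choice of $\lambda$.} Combining (\ref{compare}) with Lemma~\ref{lem:plate}, we have for $h\le\lambda\le\delta$
\[
\|\nabla\Bu\|\le C_0\left(\frac1\lambda\|\Bu\cdot\Bn\|+\frac\lambda h\|e(\Bu)\|+\|\Bu\|+\lambda\|\nabla\Bu\|\right),
\]
with $C_0$ independent of $h$ and $\lambda$. Fix $h_0\le\min\{1,\delta,1/(2C_0)\}$ small enough for Step~1. For $h\le\lambda\le h_0$ the last term can be absorbed, so
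\begin{equation}
\label{family}
\|\nabla\Bu\|\le 2C_0\left(\frac1\lambda\|\Bu\cdot\Bn\|+\frac\lambda h\|e(\Bu)\|+\|\Bu\|\right).
\end{equation}
Take $\lambda=\min\big\{h_0,\ h+\sqrt{h\|\Bu\cdot\Bn\|/\|e(\Bu)\|}\,\big\}$, or $\lambda=h_0$ if $e(\Bu)=0$. With $T=\sqrt{\|\Bu\cdot\Bn\|\,\|e(\Bu)\|/h}$, this choice gives
\[
\frac1\lambda\|\Bu\cdot\Bn\|\le\frac1{h_0}\|\Bu\|+T,\qquad \frac\lambda h\|e(\Bu)\|\le\|e(\Bu)\|+T .
\]
Squaring (\ref{family}) proves (\ref{main1}). Since $h<1$ and $2\|\Bu\cdot\Bn\|\,\|e(\Bu)\|\le\|\Bu\|^2+\|e(\Bu)\|^2$, the estimate (\ref{main2}) follows.

\medskip\noindent
\textbf{Step 3. Sharpness.} As in \cite{H17,H18}, we use a Kirchhoff Ansatz at the length scale $\sqrt h$. Fix a patch, a point $q\in D$ and a nonzero $W\in C_c^\infty(\R^2)$, and put
\[
w(\theta,z)=W\left(\frac{(\theta,z)-q}{\sqrt h}\right),\qquad \Bv=(-sw_{,\theta},\,-sw_{,z},\,w).
\]
For small $h$, the function $w$ is compactly supported in $D$. So the field $\Bu=(\BB^{-T}\Bv)\circ\Phi^{-1}$, extended by zero off the patch, belongs to $H^1(\Omega,\R^3)$. We have $e_{i3}(\Bv)=0$ for all $i$, and $e_{\alpha\beta}(\Bv)=-sw_{,\alpha\beta}$. Thus $|\Bv|+|e(\Bv)|+\sqrt h\,|\nabla\Bv|\le C$, and the support of $\Bv$ has volume at most $Ch^2$. Also $\|\nabla v_3\|=\sqrt h\,\|\nabla W\|$. Hence
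\[
\|\Bv\|+\|e(\Bv)\|\le Ch,\qquad c\sqrt h\le\|\nabla\Bv\|\le C\sqrt h .
\]
It follows that $\|\Bu\|\le Ch$, and $\|\nabla\Bu\|\le C\sqrt h$ by (\ref{compare}). Then $\|\BG\|+\|\BH\|\le Ch$ by (\ref{errors}), and (\ref{ident}) gives, for small $h$,
\[
\|e(\Bu)\|\le Ch,\qquad \|\nabla\Bu\|\ge c\sqrt h .
\]
Both sides of (\ref{main1}) and of (\ref{main2}) are therefore of order $h$. If $1/h$ were replaced by a factor $o(1/h)$, the right-hand sides would be $o(h)$ and both inequalities would fail.
\end{proof}

\section{Some remarks}
\label{sec:6}

The thickness average is what separates Theorem~\ref{th:1} from Theorem~\ref{th:2}. Without it, the term $\|\Bu\|$ in the second line of (\ref{compare}) would be multiplied by $\lambda/h$. That would still give (\ref{main2}), by taking $\lambda=\sqrt h$, but it would not give (\ref{main1}).

Every compact $C^2$ surface with Lipschitz or empty boundary has an atlas satisfying (\ref{D}) and (\ref{chart}). One uses rectangles at interior points, and at boundary points one rotates the parameter plane so that the boundary is a graph. Umbilical points therefore need no special treatment.

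Finally, the planar Korn inequality quoted in Section~\ref{sec:4} holds in $L^p$ for $1<p<\infty$ \cite[Theorem~5.10]{CZ}, and (\ref{avg}) holds in $L^p$ up to a factor $2$. With $p$-th powers in place of squares in (\ref{korn}) and (\ref{rect}), the same proof gives (\ref{main1}) and (\ref{main2}) for $L^p$ norms, with constants that also depend on $p$. This recovers the inequalities of \cite{HLp} under the weaker assumptions of Section~\ref{sec:2}.

\end{document}
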